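\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}
\usepackage[left=3cm,right=3cm,top=4cm,bottom=4cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cU}{\mathcal U}
\newcommand{\cM}{\mathcal M}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Div}{\operatorname{div}}

\title[Almost uniqueness of tangent flows]{Almost uniqueness of tangent flows at Type I singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider an arbitrary Type I singularity of mean curvature flow, in any dimension and codimension, in the interior or on a free boundary. With no assumption on the limiting self-shrinker, we prove that the total variation of the blow-ups between scale $1$ and scale $r$ is at most a power of $\log\log(1/r)$. The monotonicity formula gives $o(\sqrt{\log(1/r)})$. A bound independent of $r$ would give uniqueness of the tangent flow, which we do not prove. The main step is a quantitative Sard theorem for the Gaussian area of noncompact submanifolds. It also shows that the entropies of shrinkers with bounded curvature form a set of dimension zero, and that Type I blow-ups remain self-similar under forcing terms too large for the monotonicity formula.
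\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Singularities of mean curvature flow are studied by magnification. If a flow $(M_t)_{t<T}$ becomes singular at $(x_0,T)$, the rescaled flow
\[
M_\tau=(T-t)^{-\frac12}(M_t-x_0),\qquad \tau=-\log(T-t),
\]
has normal velocity $\phi=H+\frac12x^\perp$ and is the gradient flow of the Gaussian area
\[
F(M)=\int_M\rho\,d\mu,\qquad \rho=(4\pi)^{-\frac n2}e^{-\frac{|x|^2}{4}} .
\]
By Huisken's monotonicity formula \cite{Huisken}, its subsequential limits are self-shrinkers, that is, solutions of $\phi=0$. The corresponding self-similar flows are the tangent flows at $(x_0,T)$. The same picture holds for flows that meet a barrier orthogonally \cite{Stahl,Edelen}. The uniqueness problem asks whether the limit is independent of the subsequence.

The usual way to prove uniqueness, due to Simon \cite{Simon}, is to show that the rescaled flow has finite length. This was done by Schulze \cite{Schulze} for compact shrinkers, by Colding--Minicozzi \cite{CM15} for round cylinders, by Chodosh--Schulze \cite{CS} and Lee--Zhao \cite{LZ} for asymptotically conical shrinkers, and by Zhu \cite{Zhu} for certain other products. Hirsch--Zhu \cite{HZ} allowed a forcing term, and Ghosh \cite{Ghosh} treated half-cylinders on a free boundary. More recently, uniqueness was proved at the first singular time of closed embedded surfaces in $\R^3$ \cite{OpenAI}, and for multiplicity one minimal cones with smooth link and cylinders over them \cite{FH1,FH2}.

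Each of these results starts from a precise description of the shrinker at infinity. In higher dimension or codimension no such description is available, even for the Type I singularities considered by Huisken. The Jacobi fields of a noncompact shrinker can grow polynomially, so that nearby almost-solutions may have entirely different ends, and the analytic structure behind Simon's method is lost. For a general Type I singularity, the only estimate that we know of is $\int^\infty\|\phi\|_{L^2}^2\,d\tau<\infty$. It bounds the length up to time $\tau$ by $o(\sqrt\tau)$. In this paper we replace $\sqrt\tau$ by a power of $\log\tau$, without any information about the shrinker.

Let $(M_t)_{t<T}$ be a smooth $n$-dimensional mean curvature flow in a smooth Riemannian $N$-manifold, properly immersed near $x_0$. We assume either that it has no boundary near $x_0$, or that it has free boundary on a smooth hypersurface $S\ni x_0$. We call $(x_0,T)$ a \emph{Type I point} if, in a neighborhood of it,
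\begin{equation}\label{eq:typeI}
(T-t)|A|^2+(T-t)^2|\nabla A|^2\le C_0,\qquad \mu\bigl(M_t\cap B_r(x_0)\bigr)\le C_0r^n .
\end{equation}
The bound on $|A|$ is the essential one. The bound on $|\nabla A|$ follows from it by parabolic regularity, and the area bound is automatic for compact flows. We rescale in normal coordinates, or in Fermi coordinates if there is a boundary, compute $\phi$ in the Euclidean metric of these coordinates, and set
\[
d(\tau)=\Bigl(\int_{M_\tau\cap B_{6\sqrt{\log\tau}}}|\phi|^2\rho\,d\mu\Bigr)^{\frac12}.
\]
Closeness of submanifolds is measured by the bounded Lipschitz distance between their Gaussian area measures; see Section~\ref{sec:mono}.

Our main result is the following.

\begin{thm}\label{thm:main}
Let $(x_0,T)$ be a Type I point. There are constants $C,\tau_0$ such that the following hold.
\begin{enumerate}[label=\normalfont(\roman*)]
\item For $0<\delta<\frac12$,
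\[
\bigl|\{\tau\ge\tau_0:\ d(\tau)\ge\delta\}\bigr|\le \frac C\delta\Bigl(\log\frac1\delta\Bigr)^{C}.
\]
In particular $d\in L^q(\tau_0,\infty)$ for every $q>1$.
\item For $\tau\ge\tau_0$,
\[
\int_{\tau_0}^{\tau}d(s)\,ds\le C(\log\tau)^C .
\]
\item For every $\epsilon>0$ there is $\tau_\epsilon$ such that each interval $[\tau_\epsilon,\tau]$ can be cut into at most $1+C\epsilon^{-1}(\log\tau)^C$ subintervals, on each of which the rescaled flow stays within distance $\epsilon$ of a single tangent flow.
\end{enumerate}
\end{thm}

The tangent flows in Theorem~\ref{thm:main} may be immersed, may have multiplicity, and may have arbitrary ends. In terms of the scale $r=\sqrt{T-t}$, the bound in (ii) is a power of $\log\log(1/r)$. The proof uses \eqref{eq:typeI} only within distance $7\sqrt{(T-t)\log\log\frac1{T-t}}$ of $x_0$, so Type II behavior farther away is allowed.

Theorem~\ref{thm:main} falls short of uniqueness by logarithmic factors. Uniqueness would follow from $d\in L^1$, and hence from (i) with any exponent less than $-1$ on the logarithm. To our knowledge it remains open for general Type I singularities.

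Instead of a \L ojasiewicz inequality at one shrinker, we bound the set of all nearly critical values of $F$. Fix $\Lambda\ge1$. A \emph{submanifold} of $B_R\subset\R^N$ will be a proper $C^{2,1}$ immersion of an $n$-manifold without boundary, possibly disconnected. It is \emph{$\Lambda$-bounded} if
\[
|A|+|\nabla A|\le\Lambda\ \text{ a.e.},\qquad \mu(M\cap B_r)\le\Lambda r^n\quad(1\le r\le R).
\]
For $0<\delta<\frac12$, let $R_\delta=\sqrt{6\log(1/\delta)}$, and let $\cA_\delta$ be the class of $\Lambda$-bounded submanifolds of $B_{R_\delta}$ with $\int|\phi|^2\rho\,d\mu\le\delta^2$.

\begin{thm}\label{thm:sard}
There is $C=C(n,N,\Lambda)$ such that, for $0<\delta<\frac12$, the set $F(\cA_\delta)\subset\R$ can be covered by $C(\log\frac1\delta)^C$ intervals of length $\delta$.
\end{thm}

We record two further consequences. For a shrinker, $F$ is the entropy of Colding--Minicozzi \cite{CM12}. Simon's inequality shows that it is locally constant on compact shrinkers; see \cite{Mramor,MMM} for finiteness results under rotational symmetry. Let $\mathcal S_\Lambda$ be the space of properly immersed $n$-dimensional shrinkers in $\R^N$ with $|A|\le\Lambda$ and $\mu(\Sigma\cap B_r)\le\Lambda r^n$ for $r\ge1$, with the topology of local smooth convergence.

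\begin{cor}\label{cor:entropy}
The set $F(\mathcal S_\Lambda)$ has upper box dimension zero, and $F$ is constant on every connected subset of $\mathcal S_\Lambda$. The entropies of all properly immersed shrinkers with bounded curvature form a set of Hausdorff dimension zero.
\end{cor}

For a forced flow $\partial_tX=H+f$, the usual almost monotonicity formula needs $\int^T\sup|f|^2\,dt<\infty$. At Type I points this integrability can be dropped.

\begin{thm}\label{thm:forced}
Let $(M_t)_{t<T}$ be a smooth solution of $\partial_tX=H+f$ in $\R^N$, properly immersed near $x_0$. Suppose that \eqref{eq:typeI} holds and that $\sqrt{T-t}\,\sup|f|\to0$ as $t\to T$. Then the Gaussian density at $(x_0,T)$ exists, and every tangent flow is generated by a shrinker whose entropy is this density.
\end{thm}

Uniqueness is false in the setting of Theorem~\ref{thm:forced}: one can rotate a closed non-symmetric shrinker through an angle $\theta(\tau)\to\infty$ with $\theta'\to0$.

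To prove Theorem~\ref{thm:sard}, we show in Section~\ref{sec:count} that $\cA_\delta$ is covered by a polynomial number, in $R_\delta$, of graphical neighborhoods. In Section~\ref{sec:reduction} we replace $F$ on each of them by a holomorphic function of a bounded number of variables. That function is approximated by a polynomial of degree comparable to $\log(1/\delta)$, whose nearly critical values can be counted.

The last step is Yomdin's approach to Sard's theorem \cite{Yomdin}; see \cite{LRT} for other infinite-dimensional uses of it. Bounding the length of a gradient line through the nearly critical values goes back to Kurdyka \cite{Kurdyka} and D'Acunto--Kurdyka \cite{DK}. Our radius $R_\delta$ is a variant of the shrinker scale of \cite{CM15}, and the outward extension of graphs is in the spirit of \cite{CIM}. The finite rank modification of the Jacobi operator is due to Simon \cite{Simon}, and versions for noncompact shrinkers appear in \cite{CS,OpenAI}. The way a Sard property is used in Theorem~\ref{thm:forced} is familiar from the study of asymptotic pseudotrajectories \cite{Benaim}.

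\section{Preliminaries}\label{sec:prelim}

We write $X$ for an immersion, and $x^T,x^\perp$ for the tangential and normal parts of the position vector. The normal connection is denoted by $\nabla$, and the shape operator in a normal direction $z$ by $A_z$. We set
\[
M[r]=\{|X|\le r\},\qquad M(r)=\{|X|<r\}.
\]
The norms $L^1_\rho$, $L^2_\rho$, $H^1_\rho$ are taken with respect to $\rho\,d\mu$. The norms $L^p$ and $W^{2,p}$ are unweighted, and we fix $p=2n$, so that $W^{2,p}\subset C^{1,\frac12}$.

\subsection{Fermi Coordinates}\label{sec:fermi}

It is convenient to treat all of our flows at once. An \emph{approximate rescaled flow with error $\varepsilon(\tau)\le1$} is a family of $\Lambda$-bounded submanifolds $M_\tau$ of $B_{6\sqrt{\log\tau}}$, $\tau\ge\tau_0\ge10$, with normal fields $e$ satisfying $|e|\le\varepsilon(\tau)$, such that
\begin{equation}\label{eq:transport}
\frac d{d\tau}\int_{M_\tau}h\rho\,d\mu=\int_{M_\tau}\bigl(\partial_\tau h+\langle Dh-h\phi,\phi+e\rangle\bigr)\rho\,d\mu
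\end{equation}
for all $C^1$ functions $h(x,\tau)$ supported in $\{|x|<6\sqrt{\log\tau}\}$. The left side is required to be continuous in $\tau$. We omit the restriction to the ball from the notation.

\begin{lemma}\label{lem:approx}
At a Type I point the rescaled flow, doubled across the barrier if there is one, is an approximate rescaled flow with error $e^{-\tau/3}$, for suitable $\Lambda$ and $\tau_0$. In the setting of Theorem~\ref{thm:forced} it is an approximate rescaled flow with $\varepsilon(\tau)\to0$.
\end{lemma}

\begin{proof}
Choose coordinates centered at $x_0$ in which the metric $g$ is Euclidean at the origin. In the boundary case we use Fermi coordinates, so that $S=\{x_N=0\}$ and $\partial_N$ is normal to $S$. On $B_{7\sqrt{\log\tau}}$ the metric $g_\tau(x)=g(e^{-\tau/2}x)$ differs from the Euclidean one by $O(e^{-\tau/2}\sqrt{\log\tau})$ in $C^2$. Hence \eqref{eq:typeI} gives the required Euclidean bounds on curvature and area.

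The rescaled immersions satisfy $\partial_\tau X=H_{g_\tau}+\frac12X$. Their Euclidean normal velocity is therefore $\phi+e$, where $e=(H_{g_\tau}-H)^\perp$, and $|e|\le e^{-\tau/3}$ for large $\tau$. In the forced case $e=\sqrt{T-t}\,f^\perp$. Without boundary, \eqref{eq:transport} is the first variation formula.

The free boundary condition says that $\partial_N$ is tangent to $M_\tau$ along $\partial M_\tau\subset S$. Thus $\pm\partial_N$ is also the Euclidean conormal. Since $\partial_\tau X$ is tangent to $S$ along $\partial M_\tau$, the first variation formula has no boundary term. Near a boundary point, $M_\tau$ is a graph over half of its tangent plane, and the graph function has zero Neumann data. The even extension of this function is $C^{2,1}$. So $M_\tau$ and its mirror image, glued along $\partial M_\tau$, form a submanifold in our sense, with the same curvature bounds. Adding \eqref{eq:transport} for the two halves finishes the proof.
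\end{proof}

Doubling multiplies $d(\tau)$ by $\sqrt2$, which does not affect our statements.

\subsection{Monotonicity Formula}\label{sec:mono}

Fix a smooth $\zeta:\R\to[0,1]$ with $\zeta=1$ on $(-\infty,5]$ and support in $(-\infty,6)$. For an approximate rescaled flow, let $\nu_\tau$ be the image in $\R^N$ of the measure $\zeta(|x|/\sqrt{\log\tau})\,\rho\,d\mu$ on $M_\tau$, and let $E(\tau)=\nu_\tau(\R^N)$. We use the distance
\[
\dist(\nu,\nu')=\sup\Bigl\{\Bigl|\int h\,d\nu-\int h\,d\nu'\Bigr|:\ h\in C^1(\R^N),\ |h|+|Dh|\le1\Bigr\}.
\]
By the area bound the measures $\nu_\tau$ are bounded and tight, hence precompact for this distance. Their limit points are the Gaussian area measures of the time $-1$ slices of the tangent flows.

\begin{lemma}\label{lem:mono}
For an approximate rescaled flow, $d$ is bounded and
\begin{align}
E'&\le-\tfrac12d^2+C\varepsilon^2+C\tau^{-6},\label{eq:mono}\\
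\dist(\nu_a,\nu_b)&\le C\int_a^b\bigl(d+\varepsilon+\tau^{-6}\bigr)\,d\tau\qquad(a<b).\label{eq:speed}
\end{align}
Moreover, if $0<\delta<\frac12$, $\tau\ge1/\delta$ and $d(\tau)\le\delta$, then $E(\tau)$ lies within $C\delta$ of $F(\cA_\delta)$.
\end{lemma}

\begin{proof}
We have $|\phi|\le C(1+|x|)$, so $d$ is bounded. Where the cutoff is not equal to one, $\rho\le\tau^{-25/4}$, while the area and $|\phi|$ are bounded by powers of $\log\tau$. Thus all terms in \eqref{eq:transport} coming from that region are $O(\tau^{-6})$. Testing with the cutoff gives $E'\le-d^2+C\varepsilon d+C\tau^{-6}$, which implies \eqref{eq:mono}. Testing with the cutoff times $h$, where $|h|+|Dh|\le1$, gives \eqref{eq:speed}.

If $\tau\ge1/\delta$, then $R_\delta\le5\sqrt{\log\tau}$. So $d(\tau)\le\delta$ implies $M_\tau(R_\delta)\in\cA_\delta$. The Gaussian area outside $B_{R_\delta}$ is at most $CR_\delta^Ce^{-R_\delta^2/4}\le C\delta$.
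\end{proof}

\subsection{Almost Shrinkers}\label{sec:almost}

From here to the end of the proof of Theorem~\ref{thm:sard}, constants depend only on $n,N,\Lambda$ unless stated otherwise. We assume that $\delta$ is small in terms of these constants, and write
\[
R=R_\delta,\qquad \omega=\delta^{\frac1{3n+6}} .
\]
Note that $e^{-R^2/4}=\delta^{3/2}$, and that $\omega$ is eventually smaller than any fixed power of $1/R$. Away from the boundary of its ball, a $\Lambda$-bounded submanifold is locally a graph over a disc of definite radius in its tangent plane, with uniform $C^{2,1}$ bounds. Local Sobolev, Poincar\'e and elliptic estimates therefore hold with uniform constants.

\begin{lemma}\label{lem:pointwise}
If $M\in\cA_\delta$, then $|\phi|\le\omega$ and $|x^\perp|\le C$ on $M[R-1]$. There is $r_0$ such that $|x^T|\ge\frac9{10}|x|$ where $r_0\le|x|\le R-1$. For $r_0<r\le R-1$, every component of $M(r)$ meets $M[r_0]$.
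\end{lemma}

\begin{proof}
The field $\phi$ is bounded by $CR$ and is locally $CR$-Lipschitz. If $|\phi|=a$ at a point of $M[R-1]$, then $|\phi|\ge a/2$ on an intrinsic ball of radius $ca/R$. Hence
\[
ca^{n+2}R^{-n}\le\int_M|\phi|^2\,d\mu\le C\delta^2e^{R^2/4}=C\delta^{\frac12},
\]
and $a\le\omega$. Then $|x^\perp|\le2(|H|+\omega)\le C$, which gives the bound for $x^T$. The last assertion follows by flowing along $-\nabla|x|$.
\end{proof}

\subsection{Graphical Representation}\label{sec:graph}

Let $M,M'$ be $\Lambda$-bounded submanifolds of a ball of radius at least $r+2$. We say that $M'$ is an \emph{$\eta$-graph over $M[r]$} if there are a map $\psi:M[r]\to M'$ and a normal section $u$ with
\[
X'\circ\psi=X+u,\qquad |u|+|\nabla u|\le\eta,
\]
and if every point of $M'(r-1)$ has exactly one preimage under $\psi$.

We shall use three standard facts. In the first two, which follow from the implicit function theorem in the local graphs, $\eta$ is at most a small constant $\epsilon_0$.

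\begin{enumerate}[label=(G\arabic*)]
\item The map $\psi$ is a local diffeomorphism, and $u$ is $C^{1,1}$ with $|\nabla^2u|\le C$. The pair $(\psi,u)$ can be continued uniquely along a curve in $M$ that stays at distance at least $2$ from the boundary of the ball, as long as $|u|+|\nabla u|\le\epsilon_0$.
\item If $M'$ and $M''$ are $\eta$-graphs of $u'$ and $u''$ over $M[r+2]$, then $M''$ is a $C\|u'-u''\|_{C^1}$-graph over $M'[r]$.
\item Every sequence of $\Lambda$-bounded submanifolds of $B_{r+3}$ has a subsequence that converges locally in $C^2$ after reparametrization. In particular, for each $\eta>0$, the terms of this subsequence are eventually $\eta$-graphs over one another on $B_r$. This is the compactness theorem for immersions \cite{Langer,Breuning}.
\end{enumerate}

We shall decrease $\epsilon_0$ finitely many times.

\begin{lemma}\label{lem:equation}
Let $M,M'\in\cA_\delta$, and let $M'$ be an $\epsilon_0$-graph of $u$ over $M[r]$, where $r\le R-2$. Then, almost everywhere,
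\begin{equation}\label{eq:graph}
|\cE u|\le C\bigl(|u|+|\nabla u|^2+\omega\bigr),\qquad \cE=\tilde g^{ij}\nabla_i\nabla_j-\nabla_\xi .
\end{equation}
Here $\tilde g$ is the metric induced by $X+u$, and $\xi$ is a vector field on $M[r]$ with $|\xi-\frac12x^T|\le C\epsilon_0|x|+C$.
\end{lemma}

\begin{proof}
Let $Y=X+u$. In an orthonormal frame $e_i$ of $M$,
\[
dY(e_i)=(I-A_u)e_i+\nabla_iu,
\]
so $\tilde g_{ij}=\delta_{ij}+O(|u|+|\nabla u|^2)$. Let $D^2Y$ be the Hessian of the vector valued function $Y$ on $M$. Its normal part is $A_{ij}+\nabla_i\nabla_ju+O(|u|)$, and its tangential part is $O(|u|+|\nabla u|)$.

The vector $\tilde g^{ij}D^2_{ij}Y$ differs from the mean curvature vector of $M'$ by a vector tangent to $M'$. Hence there is a vector field $\xi$ such that
\[
\tilde g^{ij}D^2_{ij}Y+\tfrac12Y-\phi'\circ\psi=dY(\xi).
\]
The component tangent to $M$ reads $(I-A_u)\xi=\frac12x^T+O(1)$. The component normal to $M$ reads
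\[
\tilde g^{ij}\nabla_i\nabla_ju-\nabla_\xi u=(\phi'\circ\psi)^\perp-\phi+O(|u|+|\nabla u|^2).
\]
Now apply Lemma~\ref{lem:pointwise} to $M$ and $M'$.
\end{proof}

The leading coefficients in \eqref{eq:graph} are scalar, uniformly elliptic and uniformly Lipschitz, and $|\xi|\le C(1+|x|)$. The interior $L^p$ estimate and the area bound thus give
\begin{equation}\label{eq:interior}
\|u\|_{W^{2,p}(M[r'])}\le C(r')^C\Bigl(\sup_{M[r'+1]}|u|+\omega\Bigr),\qquad 1\le r'\le r-1 .
\end{equation}

\subsection{Nearly Critical Values of Polynomials}\label{sec:poly}

The following is a form of Yomdin's estimate \cite{Yomdin}. We include a proof because we need the dependence on the degree.

\begin{lemma}\label{lem:poly}
Let $P$ be a real polynomial on $\R^m$ of degree at most $k$, where $k\ge2$, and let $\eta>0$. Then the image under $P$ of
\[
Z=\{a\in\R^m:\ |a|\le1,\ |\nabla P(a)|\le\eta\}
\]
is a union of at most $k^{C(m)}$ points and intervals of length at most $2m\eta$.
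\end{lemma}

\begin{proof}
We use effective quantifier elimination \cite[Theorem~14.16]{BPR} in the following form. Suppose that a subset of $\R$ is defined by a first order formula with boundedly many variables and atoms, involving real polynomials of degree at most $2k$. Then it is defined without quantifiers by at most $k^C$ polynomials of degree at most $k^C$. In particular it has at most $k^C$ boundary points, after enlarging $C$.

For $v\in P(Z)$, let $\sigma(v)$ be the lexicographically smallest point of the compact set $Z\cap P^{-1}(v)$. Call $v$ regular if it is an interior point of $P(Z)$ and each coordinate of $\sigma$ is continuous, and either constant or strictly monotone, near $v$. Since $\sigma$ is semialgebraic, only finitely many points of $P(Z)$ are not regular. They form a set defined by a formula of the above kind, with bounds depending only on $m$. So there are at most $k^{C(m)}$ of them.

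The regular points therefore form at most $k^{C(m)}$ open intervals. On each such interval $I$, the curve $\sigma$ is continuous and piecewise $C^1$, and its coordinates are monotone. Its length is thus at most $2m$. Since $P(\sigma(v))=v$ and $|\nabla P|\le\eta$ along $\sigma$, we get $|I|\le2m\eta$.
\end{proof}

\section{Counting almost shrinkers}\label{sec:count}

The drift term in \eqref{eq:graph} points outward. We use this to show that two almost shrinkers which are close on a fixed ball separate at most polynomially. For a radius $r_1$ fixed in the next proof, and for $M\in\cA_\delta$, set
\[
\cU(M,\eta)=\{M'\in\cA_\delta:\ M'\text{ is an $\eta$-graph over }M[r_1]\}.
\]

\begin{prop}\label{prop:extend}
There are $r_1,\gamma,c_1>0$ with the following property. Suppose that $M'\in\cU(M,\eta)$, that $r_1\le r\le R-2$, and that $(\eta+\omega)r^\gamma\le c_1$. Then $M'$ is an $\epsilon_0$-graph over $M[r]$, and the graph function satisfies
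\begin{equation}\label{eq:growth}
|u|\le C(\eta+\omega)(1+|x|)^\gamma+\exp\Bigl(\frac{|x|^2-r^2}{32}\Bigr).
\end{equation}
\end{prop}

\begin{proof}
Suppose first that the graph has been extended to an $\epsilon_0$-graph over $M[r]$. We prove \eqref{eq:growth}. For small $\epsilon_0$, \eqref{eq:graph} gives
\[
\cE|u|^2=2\tilde g^{ij}\langle\nabla_iu,\nabla_ju\rangle+2\langle u,\cE u\rangle\ge-C_1|u|^2-C_1\omega^2 .
\]
By Lemma~\ref{lem:pointwise}, the Hessian of $|x|^2$ on $M[r]$, which equals $2g+2\langle A,x^\perp\rangle$, is bounded. If $\epsilon_0$ is small and $r_1$ is large, then $\tilde g^{-1}\le2g^{-1}$, and $\langle\xi,x^T\rangle\ge\frac25|x|^2$ where $|x|\ge r_1$. In that region the functions
\[
b_1=|x|^{2\gamma},\qquad b_2=\exp\Bigl(\frac{|x|^2-r^2}{16}\Bigr)
\]
satisfy, for $\gamma\ge1$,
\[
\cE b_1\le\Bigl(\frac{C\gamma^2}{|x|^2}-\frac{4\gamma}5\Bigr)b_1,\qquad
\cE b_2\le\Bigl(C+\frac{|x|^2}{32}-\frac{|x|^2}{20}\Bigr)b_2 .
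\]
Fix $\gamma$ with $\frac45\gamma\ge C_1+2$. For $r_1$ large we obtain
\[
(\cE+C_1)b_1\le-b_1,\qquad(\cE+C_1)b_2\le0 .
\]
Thus $w=|u|^2-(\eta^2+C_1\omega^2)b_1-b_2$ satisfies $(\cE+C_1)w\ge0$ on $\{r_1\le|x|\le r\}$, and $w\le0$ on both boundary components. Since $b_1$ is a positive strict supersolution, the maximum principle for strong solutions applies to $w/b_1$ and gives $w\le0$. On $M[r_1]$ we have $|u|\le\eta$. This proves \eqref{eq:growth}.

Next we extend the graph in steps of a small length $s$, which will depend only on $\epsilon_0$ and the constants in (G1). Increase $r_1$ so that $r_1\ge r_0+3$ and $e^{-sr_1/32}\le s^2/2$. Then choose $c_1\le\epsilon_0$ so that the first term in \eqref{eq:growth} is at most $s^2/2$ on $M[r]$.

Assume that $M'$ is an $\epsilon_0$-graph over $M[r']$, where $r_1\le r'<r$. This holds for $r'=r_1$. By \eqref{eq:growth} with $r'$ in place of $r$, we have $|u|\le s^2$ on $M[r'-s]$. Since $|\nabla^2u|\le C$, interpolation gives $|u|+|\nabla u|\le Cs$ on $M[r'-2s]$.

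Let $r''=\min\{r'+s,r\}$. Every point of $M[r'']$ is reached from $M[r'-2s]$ along a flow line of $\nabla|x|$ of length at most $4s$. Continue $(\psi,u)$ along these lines by (G1). The bound on $\nabla^2u$ keeps $|u|+|\nabla u|\le C's$, which is less than $\epsilon_0$ if $s$ is small. Hence $(\psi,u)$ extends to $M[r'']$.

Over $M'(r''-1)$ the map $\psi$ is a proper local diffeomorphism, so the number of preimages is locally constant. The preimages of points of $M'[r_0]$ lie in $M[r_0+1]$, where $\psi$ has not changed. So this number is one on $M'[r_0]$, and by Lemma~\ref{lem:pointwise} it is one on all of $M'(r''-1)$. Thus $M'$ is an $\epsilon_0$-graph over $M[r'']$. After finitely many steps we reach $r$.
\end{proof}

On the fixed ball, Proposition~\ref{prop:extend} gives a doubling property, and $\cA_\delta$ behaves like a space of bounded dimension.

\begin{prop}\label{prop:cover}
Let $K\ge\gamma+1$, and let $\delta$ be small depending also on $K$. Then $\cA_\delta$ is covered by at most $R^{CK}$ sets $\cU(M,R^{-K})$ with $M\in\cA_\delta$. Every $M'\in\cU(M,R^{-K})$ is an $\epsilon_0$-graph over $M[R-2]$, and
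\begin{equation}\label{eq:small}
\|u\|_{W^{2,p}(M[R-4])}\le R^{C-K}.
\end{equation}
The constant $C$ does not depend on $K$.
\end{prop}

\begin{proof}
Fix $\eta_0>0$ small. We first claim that boundedly many sets $\cU(M,\eta_0)$ cover $\cA_\delta$. Given $\eta'>0$, choose $\Lambda$-bounded submanifolds $M^1,M^2,\dots$ of $B_{r_1+5}$ successively, so that no $M^j$ is an $\eta'$-graph over $M^i[r_1+2]$ with $i<j$. By (G3) this process stops, and it does not involve $\delta$. Every member of $\cA_\delta$ is then an $\eta'$-graph over some $M^i[r_1+2]$. If $\eta'$ is small, (G2) shows that two members with the same $i$ are $\eta_0$-graphs over one another. This proves the claim.

Now let $R^{-K}\le\eta\le\eta_0$ and $M\in\cA_\delta$. We show that $\cU(M,\eta)$ is covered by at most $C$ sets $\cU(M',\eta/2)$. We have $\omega\le\eta$, so Proposition~\ref{prop:extend} applies with
\[
r=\min\bigl\{R-2,\ (c_1/2\eta)^{1/\gamma}\bigr\}.
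\]
If $\eta_0$ is small, then $r\ge r_1+5$. In either case of the minimum, $e^{-r^2/32}\le C\eta$. By \eqref{eq:growth} and \eqref{eq:interior}, the graph function of every member of $\cU(M,\eta)$ satisfies
\[
\|u\|_{C^{1,\frac12}(M[r_1+3])}\le C\eta .
\]
Let $\theta>0$. By the area bound, $M[r_1+2]$ has an intrinsically $\theta$-dense subset with at most $C(\theta)$ points. Sort the graph functions by the values of $u/\eta$ and $\nabla u/\eta$ at these points, up to an error $\theta$. This gives at most $C(\theta)$ classes. Two functions in the same class differ by at most $C\theta^{1/2}\eta$ in $C^1(M[r_1+2])$. For a small fixed $\theta$, (G2) shows that each class is contained in $\cU(M',\eta/2)$, where $M'$ is any one of its members.

Halving $\eta$ at most $CK\log R$ times gives the first assertion. For the second, apply Proposition~\ref{prop:extend} with $\eta=R^{-K}$ and $r=R-2$. On $M[R-3]$ the last term in \eqref{eq:growth} is at most $e^{-R/32}\le R^{-K}$. Hence $|u|\le CR^{\gamma-K}$ there, and \eqref{eq:interior} gives \eqref{eq:small}.
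\end{proof}

\section{Finite-dimensional reduction}\label{sec:reduction}

Fix $M\in\cA_\delta$ and let $D=M[R-4]$. By Lemma~\ref{lem:pointwise}, $\partial D$ is a regular level set of $|x|$ with uniformly bounded geometry. Let $\cX$ be the space of $W^{2,p}$ sections of the complexified normal bundle of $D$ that vanish on $\partial D$, and let $\cY$ be the space of $L^p$ sections. Then $\|u\|_{C^1}\le C\|u\|_\cX$. Inner products are extended bilinearly to complex sections.

The Gaussian area of the graph of a small real $u\in\cX$ is
\[
J(u)=\int_D\mathcal F(u,\nabla u)\,\rho\,d\mu,
\]
where
\[
\mathcal F(z,Q)=\sqrt{\det\bigl((I-A_z)^2+Q^tQ\bigr)}\;\exp\Bigl(-\tfrac12\langle x^\perp,z\rangle-\tfrac14\langle z,z\rangle\Bigr).
\]
Since $A$ and $x^\perp$ are bounded, $\mathcal F$ is holomorphic and bounded for $|z|+|Q|<c$. Its derivative with respect to the base point is at most $CR$ there. Its expansion at the origin is
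\[
\mathcal F=1-\langle\phi,z\rangle+\tfrac12\langle Q,Q\rangle+\tfrac12\langle Vz,z\rangle+O\bigl((|z|+|Q|)^3\bigr),
\]
where $V$ is real and symmetric, and $|V|\le C$. Define the Euler--Lagrange operator
\[
\cM(u)=\mathcal F_z-\rho^{-1}\Div(\rho\,\mathcal F_Q),\qquad\text{so that}\qquad DJ(u)[w]=\int_D\langle\cM(u),w\rangle\rho\,d\mu .
\]
The map $\cM$ is holomorphic from a ball of fixed radius in $\cX$ to $\cY$, and it is bounded there by $R^C$. Moreover,
\[
\cM(0)=-\phi,\qquad D\cM(0)=-\cL+V,\qquad \cL=\Delta-\tfrac12\nabla_{x^T}.
\]
On an open set where the graph of a real $u$ parametrizes a submanifold $M'$, the first variation formula gives
\begin{equation}\label{eq:EL}
\cM(u)=-\mathcal F(u,\nabla u)\,(\phi'\circ\psi)^\perp .
\end{equation}

We first make the Jacobi operator positive by adding an operator of bounded rank.

\begin{lemma}\label{lem:coercive}
There are $m\le C$ real normal sections $\chi_1,\dots,\chi_m$, bounded by $C$ and supported in $M[C]$, with the following property. Let $\Pi_ju=\int\langle u,\chi_j\rangle\rho\,d\mu$ and $\Pi=(\Pi_1,\dots,\Pi_m)$. Then every real $u\in H^1$ vanishing on $\partial D$ satisfies
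\begin{equation}\label{eq:coercive}
\int_D\bigl(|\nabla u|^2+\langle Vu,u\rangle\bigr)\rho\,d\mu+|\Pi u|^2\ge\tfrac12\|u\|_{H^1_\rho}^2 .
\end{equation}
\end{lemma}

\begin{proof}
We have $\Div(\rho x^T)=(n+\langle H,x^\perp\rangle-\frac12|x^T|^2)\rho$. Integrating $\Div(|u|^2\rho x^T)$ and using $|x^\perp|\le C$, we obtain
\[
\int_D|x|^2|u|^2\rho\,d\mu\le C\|u\|_{H^1_\rho}^2 .
\]
Given $\theta>0$, we can therefore choose $r_2=r_2(\theta)$ so that the integral of $|u|^2\rho$ over $\{|x|>r_2\}$ is at most $\theta\|u\|^2_{H^1_\rho}$.

Cover $M[r_2]$ by intrinsic balls $B_i$ of a small radius $s$, with bounded overlap. Regard $u$ as a map to $\R^N$, whose derivative is bounded by $|\nabla u|+\Lambda|u|$. The Poincar\'e inequality gives
\[
\int_{B_i}|u|^2\,d\mu\le Cs^2\int_{B_i}\bigl(|\nabla u|^2+|u|^2\bigr)d\mu+\frac1{\mu(B_i)}\Bigl|\int_{B_i}u\,d\mu\Bigr|^2 .
\]
Choosing $s$ small in terms of $\theta$ and $r_2$, we find
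\[
\|u\|_{L^2_\rho}^2\le2\theta\|u\|_{H^1_\rho}^2+C(\theta)\sum_i\Bigl|\int_{B_i}u\,d\mu\Bigr|^2 .
\]
The number of balls is at most $C(\theta)$ by the area bound. Fix $\theta$ small in terms of the bound for $V$. Then \eqref{eq:coercive} holds if the $\chi_j$ are a large constant times the sections $\rho^{-1}\mathbf 1_{B_i}(\partial_\alpha)^\perp$, $1\le\alpha\le N$.
\end{proof}

Write $\Pi^*a=\sum_ja_j\chi_j$. The next lemma shows that inverting the modified operator in \emph{unweighted} norms costs only a power of $R$.

\begin{lemma}\label{lem:inverse}
The operator $\cP=-\cL+V+\Pi^*\Pi$ is an isomorphism from $\cX$ to $\cY$, and $\|\cP^{-1}\|\le R^C$.
\end{lemma}

\begin{proof}
It suffices to treat real data $y\in\cY$. By \eqref{eq:coercive}, the Lax--Milgram theorem and elliptic regularity, there is a unique $u\in\cX$ with $\cP u=y$, and
\[
\|u\|_{H^1_\rho}\le2\|y\|_{L^2_\rho}\le C\|y\|_{L^p}.
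\]
Hence $\tilde y=y-\Pi^*\Pi u$ satisfies $\|\tilde y\|_{L^p}\le C\|y\|_{L^p}$. For each fixed $r_3$, interior estimates give
\begin{equation}\label{eq:core}
\|u\|_{L^p(M[r_3])}\le C(r_3)\|y\|_{L^p}.
\end{equation}
Since $p\ge2$ and $\cL u=Vu-\tilde y$, we have
\[
\cL|u|^p\ge p|u|^{p-2}\langle u,\cL u\rangle\ge-C_2|u|^p-|\tilde y|^p .
\]
Multiply by $W=(1+|x|^2)^{-\beta}$ and integrate against $d\mu$. There are no boundary terms, because $|u|^p$ and its gradient vanish on $\partial D$. Thus
\[
-\int_D\bigl(\Delta W+\tfrac12\Div(Wx^T)+C_2W\bigr)|u|^p\,d\mu\le\int_D|\tilde y|^p\,d\mu .
\]
As $\Div x^T$ is bounded,
\[
\Delta W+\tfrac12\Div(Wx^T)\le\Bigl(\frac{C(\beta)}{1+|x|^2}+C-\frac{\beta|x^T|^2}{1+|x|^2}\Bigr)W .
\]
Choose $\beta$, and then $r_3$, so that the right side is at most $-(C_2+1)W$ outside $M[r_3]$. With \eqref{eq:core} this gives $\int_DW|u|^p\,d\mu\le C\|y\|^p_{L^p}$, and so $\|u\|_{L^p}\le R^C\|y\|_{L^p}$. Finally, the $L^p$ estimate for the Dirichlet problem gives
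\[
\|u\|_{W^{2,p}}\le C\bigl(\|\tilde y\|_{L^p}+R\|\nabla u\|_{L^p}+\|u\|_{L^p}\bigr),
\]
and the gradient term is absorbed by interpolation.
\end{proof}

We can now carry out the reduction. It is important that the gradient of the reduced function is controlled by the $L^1_\rho$ norm of $\cM$, up to a quadratic error. A cutoff near $\partial D$ costs about $e^{-R^2/4}=\delta^{3/2}$ in $L^1_\rho$, but it costs about $\delta^{3/4}$ in $L^2_\rho$.

\begin{prop}\label{prop:reduction}
There are a constant $\kappa\ge1$ and a holomorphic function $f$ on $\{a\in\mathbb C^m:|a|<R^{-\kappa}\}$, real for real $a$ and bounded by $C$, with the following property. If $u_0\in\cX$ is real and $\|u_0\|_\cX\le R^{-2\kappa}$, then $a=\Pi u_0$ satisfies $|a|\le\frac12R^{-\kappa}$, and
\begin{align}
|f(a)-J(u_0)|&\le C\|\cM(u_0)\|_{L^2_\rho}^2,\label{eq:value}\\
|\nabla f(a)|&\le R^C\bigl(\|\cM(u_0)\|_{L^1_\rho}+\|\cM(u_0)\|_{L^2_\rho}^2\bigr).\label{eq:gradient}
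\end{align}
\end{prop}

\begin{proof}
For $a\in\mathbb C^m$, set
\[
G_a(u)=J(u)+\tfrac12\sum_j(\Pi_ju-a_j)^2 .
\]
Write $\cM(u)=-\phi+(-\cL+V)u+\mathcal Q(u)$. The critical points of $G_a$ are the solutions of
\begin{equation}\label{eq:fixed}
u=\cP^{-1}\bigl(\phi+\Pi^*a-\mathcal Q(u)\bigr).
\end{equation}
By Lemma~\ref{lem:inverse} and the Cauchy estimates for $\cM$, there is a constant $j_0$ such that $\|\cP^{-1}\|\le R^{j_0}$, and $\|D\mathcal Q(u)\|\le R^{j_0}\|u\|_\cX$ on a ball of fixed radius. Let
\[
\sigma=R^{-2j_0-1},\qquad\kappa=3j_0+2 .
\]
Recall that $\|\phi\|_{L^p(D)}\le R^C\omega$. For $|a|<R^{-\kappa}$, the right side of \eqref{eq:fixed} is therefore a contraction of the ball $\{\|u\|_\cX\le\sigma\}$ into itself. Its fixed point $U(a)$ is holomorphic in $a$, and is real for real $a$. Define
\[
f(a)=G_a(U(a)).
\]
Then $|f|\le C$. Since $U(a)$ is a critical point of $G_a$, we have $\nabla f(a)=a-\Pi U(a)$.

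Now let $u_0$ be as in the statement, and put $a=\Pi u_0$, $U=U(a)$ and $h=u_0-U$. We have $|a|\le CR^{-2\kappa}\le\frac12R^{-\kappa}$, and
\[
G_a(u_0)=J(u_0),\qquad DG_a(u_0)=DJ(u_0),\qquad\nabla f(a)=\Pi h .
\]
The third derivatives of $\mathcal F$ in $(z,Q)$ are bounded. So for real $u$ with $\|u\|_\cX\le\sigma$,
\begin{equation}\label{eq:third}
\bigl|D^3G_a(u)[h,h,w]\bigr|\le C\|w\|_{C^1}\|h\|^2_{H^1_\rho}.
\end{equation}
Together with \eqref{eq:coercive}, this shows that on the segment from $U$ to $u_0$,
\[
\tfrac14\|h\|_{H^1_\rho}^2\le D^2G_a[h,h]\le C\|h\|_{H^1_\rho}^2 .
\]
Since $DG_a(U)=0$, it follows that $\frac14\|h\|^2_{H^1_\rho}\le DJ(u_0)[h]$, and so
\begin{equation}\label{eq:h}
\|h\|_{H^1_\rho}\le4\|\cM(u_0)\|_{L^2_\rho}.
\end{equation}
It also follows that $|G_a(u_0)-G_a(U)|\le C\|h\|^2_{H^1_\rho}$. This proves \eqref{eq:value}.

For the gradient, let $w_j=\partial_{a_j}U(a)$. The Cauchy estimate gives $\|w_j\|_{C^1}\le R^C$. Differentiating the equation $DG_a(U(a))=0$ in $a_j$, we find $D^2G_a(U)[w_j,h]=\Pi_jh$. By Taylor's formula and \eqref{eq:third},
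\[
\int_D\langle\cM(u_0),w_j\rangle\rho\,d\mu=DG_a(u_0)[w_j]=\Pi_jh+O\bigl(R^C\|h\|_{H^1_\rho}^2\bigr).
\]
The left side is at most $R^C\|\cM(u_0)\|_{L^1_\rho}$ in absolute value. Now \eqref{eq:h} gives \eqref{eq:gradient}.
\end{proof}

\section{The main argument}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:sard}]
Since $F\le C$ on $\cA_\delta$, we may assume that $\delta$ is small. Fix a large constant $K$, to be determined in terms of $\kappa$ and the constant in \eqref{eq:small}. By Proposition~\ref{prop:cover}, it suffices to cover $F(\cU(M,R^{-K}))$ by $R^C$ intervals of length $\delta$, for a single $M\in\cA_\delta$. Let $f$ be the function that Proposition~\ref{prop:reduction} associates with $M$.

Let $M'\in\cU(M,R^{-K})$, with graph function $u$. Multiply $u$ by a cutoff function of $|x|$ with bounded derivatives, equal to one on $M[R-6]$ and to zero outside $M[R-5]$. Call the result $u_0$. By \eqref{eq:small}, we can choose $K$ so that $\|u_0\|_\cX\le R^{-2\kappa}$.

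On $M[R-6]$ the map $\psi$ is injective, and its image contains $M'(R-7)$. The Gaussian area of $M$ and of $M'$ outside $B_{R-7}$ is at most $R^Ce^{-(R-7)^2/4}\le\delta^{1.45}$. Hence
\[
|J(u_0)-F(M')|\le\delta^{1.4}.
\]
On $M[R-6]$, \eqref{eq:EL} bounds the $L^2_\rho$ norm of $\cM(u_0)$ by $C\|\phi'\|_{L^2_\rho}\le C\delta$. On the rest of $D$ we have $|\cM(u_0)|\le CR$, because $|\nabla^2u_0|\le C$. Therefore
\[
\|\cM(u_0)\|_{L^1_\rho}\le C\delta,\qquad\|\cM(u_0)\|_{L^2_\rho}^2\le\delta^{1.4}.
\]
By Proposition~\ref{prop:reduction}, the point $a=\Pi u_0\in\R^m$ satisfies
\begin{equation}\label{eq:nearcrit}
|a|\le\tfrac12R^{-\kappa},\qquad|F(M')-f(a)|\le\delta,\qquad|\nabla f(a)|\le R^C\delta .
\end{equation}

Let $P$ be the Taylor polynomial of $f$ at the origin of degree $k=\lceil10\log\frac1\delta\rceil$. It depends on $M$ but not on $M'$. The Cauchy estimates give $|f-P|\le C(\frac34)^k\le\delta^2$ on the complex ball of radius $\frac34R^{-\kappa}$. They then give $|\nabla f-\nabla P|\le\delta$ on the ball of radius $\frac12R^{-\kappa}$. By \eqref{eq:nearcrit}, $F(M')$ lies within $2\delta$ of the set
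\[
P\bigl(\{a\in\R^m:\ |a|\le1,\ |\nabla P(a)|\le R^C\delta\}\bigr).
\]
Since $m\le C$, Lemma~\ref{lem:poly} covers this set by $k^C$ intervals of length $R^C\delta$. Both $k$ and $R^2$ are comparable to $\log\frac1\delta$, and the theorem follows.
\end{proof}

We now return to flows. Constants may depend on the flow.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:approx} we have an approximate rescaled flow, and we may assume $\varepsilon\le\tau^{-2}$. By \eqref{eq:mono}, for a suitable $C_3$ the nonnegative function $\widetilde E=E+C_3\tau^{-3}$ satisfies
\[
\widetilde E'\le-\tfrac12d^2 .
\]
In particular $\int^\infty d^2\,d\tau<\infty$. For $j\ge2$, set
\[
I_j=\{\tau\ge\max\{\tau_0,2^j\}:\ 2^{-j-1}<d(\tau)\le2^{-j}\}.
\]
By Lemma~\ref{lem:mono}, the set $\widetilde E(I_j)$ lies within $C2^{-j}$ of $F(\cA_{2^{-j}})$. By Theorem~\ref{thm:sard}, its measure is at most $Cj^C2^{-j}$. Since $\widetilde E$ is $C^1$ and monotone,
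\[
2^{-2j-3}|I_j|\le\int_{I_j}\tfrac12d^2\,d\tau\le\int_{I_j}|\widetilde E'|\,d\tau=|\widetilde E(I_j)|\le Cj^C2^{-j}.
\]
Thus $|I_j|\le Cj^C2^j$. If $d(\tau)\ge\delta$, then either $\tau\le1/\delta$, or $d(\tau)>\frac14$, or $\tau\in I_j$ for some $j$ with $2^j\le1/\delta$. The times with $d>\frac14$ have finite measure. Summing over $j$ proves the estimate in (i). Since $d$ is bounded, it implies that $d\in L^q$ for $q>1$.

For (ii), we use (i) and the boundedness of $d$:
\[
\int_{\tau_0}^\tau d(s)\,ds\le1+\int_{1/\tau}^{\sup d}\bigl|\{d\ge\delta\}\bigr|\,d\delta\le C(\log\tau)^{C+1}.
\]

For (iii), precompactness gives a time $\tau_\epsilon$ after which $\nu_\tau$ is within $\epsilon/2$ of the set of its limit points. By (ii), the integral on the right of \eqref{eq:speed} over $[\tau_\epsilon,\tau]$ is at most $C(\log\tau)^C$. We may therefore cut $[\tau_\epsilon,\tau]$ into the stated number of intervals, so that $\nu$ moves by at most $\epsilon/2$ on each of them.
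\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:entropy}]
If $\Sigma\in\mathcal S_\Lambda$, the interior estimates for the flow $\sqrt{-t}\,\Sigma$ bound $|\nabla A|$ in terms of $\Lambda$. After enlarging the constant in the definition of $\cA_\delta$, we thus have $\Sigma(R_\delta)\in\cA_\delta$ for every $\delta$, and $|F(\Sigma)-F(\Sigma(R_\delta))|\le C\delta$. By Theorem~\ref{thm:sard}, $F(\mathcal S_\Lambda)$ has upper box dimension zero, so it contains no interval. The area bound makes $F$ continuous on $\mathcal S_\Lambda$, and hence $F$ is constant on connected subsets.

Every properly immersed shrinker has Euclidean volume growth \cite{DX}. Those with bounded curvature therefore form the union of the spaces $\mathcal S_\Lambda$, $\Lambda\in\mathbb N$. This gives the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:forced}]
We first show that the bounded function $E$ converges. Suppose that $\liminf E<\limsup E$. By Theorem~\ref{thm:sard}, the $C\delta$-neighborhood of $F(\cA_\delta)$ appearing in Lemma~\ref{lem:mono} has measure tending to zero with $\delta$. So we can fix $\delta$, and a value $v$ strictly between $\liminf E$ and $\limsup E$, such that $v$ is not in this neighborhood.

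If $\tau\ge1/\delta$ and $E(\tau)=v$, then $d(\tau)>\delta$. Since $\varepsilon\to0$, \eqref{eq:mono} gives $E'(\tau)<0$ at all such times once $\tau$ is large. Hence $E$ cannot cross $v$ from below at large times, which is a contradiction. The limit $\Theta$ of $E$ is the Gaussian density.

Integrating \eqref{eq:mono}, we now get $\int_\tau^{\tau+L}d^2\,ds\to0$ for every fixed $L$. By \eqref{eq:speed},
\[
\sup_{|s|\le L}\dist(\nu_\tau,\nu_{\tau+s})\to0\qquad\text{as }\tau\to\infty .
\]
Given $\tau_i\to\infty$, choose $\tau_i'\in[\tau_i,\tau_i+1]$ with $d(\tau_i')\to0$. By (G3), a subsequence of $M_{\tau_i'}$ converges locally in $C^2$ to a shrinker $\Sigma$, and the area bound gives $F(\Sigma)=\Theta$. Along this subsequence, $\nu_{\tau_i+s}$ converges to the Gaussian area measure of $\Sigma$ for every $s\in\R$. The corresponding tangent flow is therefore $\sqrt{-t}\,\Sigma$.
\end{proof}

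\begin{thebibliography}{99}

\bibitem{BPR} S. Basu, R. Pollack and M.-F. Roy, \emph{Algorithms in real algebraic geometry}, second edition, Springer, 2006.

\bibitem{Benaim} M. Bena\"im, \emph{Dynamics of stochastic approximation algorithms}, S\'eminaire de Probabilit\'es XXXIII, Lecture Notes in Math. 1709, Springer, 1999, 1--68.

\bibitem{Breuning} P. Breuning, \emph{Immersions with bounded second fundamental form}, J. Geom. Anal. 25 (2015), 1344--1386.

\bibitem{CS} O. Chodosh and F. Schulze, \emph{Uniqueness of asymptotically conical tangent flows}, Duke Math. J. 170 (2021), 3601--3657.

\bibitem{CIM} T. H. Colding, T. Ilmanen and W. P. Minicozzi II, \emph{Rigidity of generic singularities of mean curvature flow}, Publ. Math. IH\'ES 121 (2015), 363--382.

\bibitem{CM12} T. H. Colding and W. P. Minicozzi II, \emph{Generic mean curvature flow I; generic singularities}, Ann. of Math. 175 (2012), 755--833.

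\bibitem{CM15} T. H. Colding and W. P. Minicozzi II, \emph{Uniqueness of blowups and \L ojasiewicz inequalities}, Ann. of Math. 182 (2015), 221--285.

\bibitem{DK} D. D'Acunto and K. Kurdyka, \emph{Bounds for gradient trajectories and geodesic diameter of real algebraic sets}, Bull. London Math. Soc. 38 (2006), 951--965.

\bibitem{DX} Q. Ding and Y. L. Xin, \emph{Volume growth, eigenvalue and compactness for self-shrinkers}, Asian J. Math. 17 (2013), 443--456.

\bibitem{Edelen} N. Edelen, \emph{The free-boundary Brakke flow}, J. Reine Angew. Math. 758 (2020), 95--137.

\bibitem{FH1} H. Fang and Y. Han, \emph{Uniqueness of tangent flows in mean curvature flow (I): smooth minimal cone}, arXiv:2611.22105.

\bibitem{FH2} H. Fang and Y. Han, \emph{Uniqueness of tangent flows in mean curvature flow (II): cylinders over smooth minimal cones}, arXiv:2611.36928.

\bibitem{Ghosh} S. Ghosh, \emph{Uniqueness of tangent flows in free boundary flow}, arXiv:2609.03185.

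\bibitem{HZ} S. Hirsch and J. J. Zhu, \emph{Uniqueness of blowups for forced mean curvature flow}, arXiv:2310.08005.

\bibitem{Huisken} G. Huisken, \emph{Asymptotic behavior for singularities of the mean curvature flow}, J. Differential Geom. 31 (1990), 285--299.

\bibitem{Kurdyka} K. Kurdyka, \emph{On gradients of functions definable in o-minimal structures}, Ann. Inst. Fourier 48 (1998), 769--783.

\bibitem{Langer} J. Langer, \emph{A compactness theorem for surfaces with $L_p$-bounded second fundamental form}, Math. Ann. 270 (1985), 223--234.

\bibitem{LZ} T.-K. Lee and X. Zhao, \emph{Uniqueness of conical singularities for mean curvature flows}, arXiv:2301.10883.

\bibitem{LRT} A. Lerario, L. Rizzi and D. Tiberio, \emph{Sard properties for polynomial maps in infinite dimension}, arXiv:2407.02296.

\bibitem{MMM} J. M. S. Ma, A. Muhammad and N. M. M\o ller, \emph{Entropy bounds, compactness and finiteness theorems for embedded self-shrinkers with rotational symmetry}, arXiv:2202.08641.

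\bibitem{Mramor} A. Mramor, \emph{Compactness and finiteness theorems for rotationally symmetric self shrinkers}, arXiv:2002.03465.

\bibitem{OpenAI} OpenAI, \emph{Uniqueness of tangent flows at the first singular time of embedded surface mean-curvature flow}, preprint, September 2026, \url{https://github.com/openai/math}.

\bibitem{Schulze} F. Schulze, \emph{Uniqueness of compact tangent flows in mean curvature flow}, J. Reine Angew. Math. 690 (2014), 163--172.

\bibitem{Simon} L. Simon, \emph{Asymptotics for a class of non-linear evolution equations, with applications to geometric problems}, Ann. of Math. 118 (1983), 525--571.

\bibitem{Stahl} A. Stahl, \emph{Regularity estimates for solutions to the mean curvature flow with a Neumann boundary condition}, Calc. Var. Partial Differential Equations 4 (1996), 385--407.

\bibitem{Yomdin} Y. Yomdin, \emph{The geometry of critical and near-critical values of differentiable mappings}, Math. Ann. 264 (1983), 495--515.

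\bibitem{Zhu} J. J. Zhu, \emph{\L ojasiewicz inequalities, uniqueness and rigidity for cylindrical self-shrinkers}, arXiv:2011.01633.

\end{thebibliography}

\end{document}
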